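# The odd eight-vertex model beyond the free-fermion condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the odd 8-vertex model with positive weights in arbitrary electric fields. Wu and Kunz found no phase transition under the free-fermion condition Δ = 0. We prove that, for weights with one mirror symmetry, the periodic Gibbs state is unique throughout |Δ| < 1. This excludes first-order transitions, spontaneous staggered order, and spontaneous magnetization of the equivalent frustrated Ising model. By Baxter's zero-field solution the threshold is sharp. For general weights we show that |Δ| < 1 excludes long-range order along a free boundary, and that the free energy is analytic on an open set containing the whole free-fermion manifold.

## 1. Introduction

Much of what is known about vertex models comes from exact solutions, notably Lieb's of square ice [1], Fan and Wu's of the free-fermion model [2], and Baxter's of the zero-field 8-vertex model [3]. In these models every vertex meets an even number of lines. Wu and Kunz [4] introduced the odd 8-vertex model, solved its free-fermion case, and showed that this case has no transition at positive weights. Assis [5] later obtained the finite-lattice solution and further mappings. Martins [6] related the zero-field transfer matrix to Baxter's. Here we treat the model with both interactions and fields present, where no general solution is known.

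Label the half-edges, or *legs*, of a square-lattice vertex by 1, 2 (vertical) and 3, 4 (horizontal). Put $\eta_j=1$ if leg $j$ carries a line and $\eta_j=0$ otherwise. The vertex has weight $u_{2i-1}>0$ if only leg $i$ is occupied, and $u_{2i}>0$ if only leg $i$ is vacant. No other vertex states are allowed. With $Z$ the partition function on an $L\times L$ torus, $L$ even, the free energy is $f=\lim L^{-2}\ln Z$. Define

$$a_i=\sqrt{u_{2i-1}u_{2i}},\qquad \Delta=\frac{a_1^2+a_2^2-a_3^2-a_4^2}{2(a_1a_2+a_3a_4)}.\tag{1}$$

The free-fermion condition is $\Delta=0$. The inequality $|\Delta|<1$ says that each $a_i$ is less than the sum of the other three, so it is symmetric in the $a_i$.

The weights $u_{2i-1}$ and $u_{2i}$ can both be written as

$$a_i\exp\sum_j h_j(2\eta_j-1),\tag{2}$$

where the $h_j$ solve the nonsingular system $2h_i-\sum_jh_j=\frac12\ln(u_{2i-1}/u_{2i})$. Only the electric fields $h_1+h_2$ and $h_3+h_4$ enter the bulk weights. If

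$$u_1u_2=u_3u_4,\tag{3}$$

we may therefore take $h_1=h_2$, and the weights become invariant under up-down reflection. We call this the *mirror-symmetric* model. Like the free-fermion model, it has seven free weights. The case $u_5u_6=u_7u_8$ follows by rotation.

Our main result, Theorem 1 of Section 3, concerns this model. Its proof uses Lee–Yang theory, which normally requires a nonzero magnetic field. The corresponding field here is a fugacity for edges whose two halves disagree, and it vanishes. The new step is to reach zero fugacity by combining a strict Lee–Yang property with reflection positivity.

## 2. The Lee–Yang property of the vertex weights

We first recall some facts about stable tensors. A tensor $B(\eta)$, $\eta\in\{0,1\}^q$, is *stable* if

$$P(z)=\sum_\eta B(\eta)\prod_j z_j^{\eta_j}$$

is nonzero whenever all $\operatorname{Re}z_j>0$. Equivalently, the polynomial $Q(s)$ obtained by contracting each leg $j$ with $\frac12(1+s_j,\,1-s_j)$ has no zero in the open unit polydisc.

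**(A)** Any network obtained by contracting legs of stable tensors is stable or identically zero ([7]; see [8, Lemma 1]). The passage from $z$ to $s$ is a multiple of an orthogonal map on each leg, so either set of variables may be used.

**(B)** A nonzero real multi-affine polynomial $W(y)$ has no zero with all $\operatorname{Im}y_j>0$ if and only if $\partial_jW\,\partial_kW-W\,\partial_j\partial_kW\ge0$ on $\mathbb R^q$ for all $j\ne k$ [9, Theorem 5.6].

We use (A) in the following form.

**(A′)** Suppose that in a closed network of stable tensors, some tensors depend affinely on one parameter $\zeta_k$ each and remain stable for $|\zeta_k|<1$. If the value of the network is nonzero at $\zeta=0$, it is nonzero whenever all $|\zeta_k|<1$.

This follows by regarding $\zeta_k$ as the variable $s$ of an extra leg.

Let $B$ be real, with $q\ge2$, and supported on configurations whose number of lines has parity $p$. Choose two legs. Contract each of the others with a nonzero vector $(x,iy)$, where $x,y$ are real and may depend on the leg. This leaves a $2\times2$ matrix $M$. We call $B$ *strict* if

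$$(-1)^p\det M>0\tag{4}$$

for all such choices. For $W(y)=i^{-p}P(iy)$, the expression in (B) equals $(-1)^p\det M$ with the vectors $(1,iy_l)$. Since also $P(-z)=\pm P(z)$, a strict tensor is stable.

**Lemma 1.** *The odd vertex is stable if and only if $|\Delta|\le1$, and it is strict if $|\Delta|<1$. Joining two strict tensors along one leg gives a strict tensor.*

*Proof.* The fields multiply the components on each leg by positive numbers, so we may set $h_j=0$. Contracting legs 3 and 4 with $(x,iy)$ and $(x',iy')$ gives

$$-\det M=(a_1xx'-a_2yy')(a_2xx'-a_1yy')+(a_3yx'+a_4xy')(a_4yx'+a_3xy').$$

This equals $\Sigma-2\Delta(a_1a_2+a_3a_4)\,xyx'y'$, where

$$\Sigma=a_1a_2(x^2x'^2+y^2y'^2)+a_3a_4(y^2x'^2+x^2y'^2)>0.$$

The arithmetic-geometric mean inequality gives $-\det M\ge(1-|\Delta|)\Sigma$. Equality holds at $x=y=x'=1$ and one of $y'=\pm1$. The conditions $|\Delta|\le1$ and $|\Delta|<1$ are symmetric in the $a_i$, so the other pairs of legs give the same conditions. This proves the first statement.

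Now join strict tensors of parities $p_1,p_2$. If the two chosen legs belong to different tensors, then $M=M_1M_2$ and (4) follows. Suppose both belong to the first. The second tensor then leaves a vector $i^{p_2}(x,iy)$ on the common leg, with $x,y$ real. This vector is nonzero because the matrices in (4) are invertible. Hence $M=i^{p_2}M_1$, and (4) holds with $p=p_1+p_2$. Q.E.D.

*Remark.* The sufficiency of $|\Delta|\le1$ for stability is a case of the criterion of Suzuki and Fisher [10]. Strictness gives us in addition the freedom to perturb by an arbitrary local function.

Define

$$(N_mB)(\eta)=\sum_A m^{|A|}B(\eta^A),\tag{5}$$

where $A$ runs over sets of legs and $\eta^A$ is $\eta$ with those legs reversed.

**Lemma 2.** *For each strict $B$ there is $c\in(0,\frac12)$ such that the following hold for every function $V(\eta)$.*

*(a) If $V$ is real and $|V|\le c$, then $B(1+V)$ is stable.*

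*(b) If $0<m\le c$ and $V$ is complex with $|V|\le cm$, then $N_m[B(1+V)]$ is stable.*

*(c) If $V$ is complex and $|V|\le c$, then $B(1+V)$, summed over any one leg, is stable.*

*Proof.* The normalized vectors $(x,iy)$ form a compact set, so (4) is an open condition. This gives (a).

Put $s_j=e^{2i\theta_j}$, so that $\frac12(1+s_j,1-s_j)=e^{i\theta_j}(\cos\theta_j,-i\sin\theta_j)$. Then $Q=i^pe^{i\sum\theta_j}\,b(\theta)$, where $b$ is a real trigonometric polynomial. For real $\theta$, condition (4) reads

$$\partial_jb\,\partial_kb-b\,\partial_j\partial_kb>0\qquad(j\ne k).$$

At a real zero of $b$, all the $\partial_jb$ thus have the same nonzero sign. By compactness, $b^2+(\sum_j\partial_jb)^2$ has a positive minimum. Also

$$b(\theta_1+i\kappa,\dots,\theta_q+i\kappa)=b(\theta)+i\kappa\sum_j\partial_jb(\theta)+O(\kappa^2).$$

For small $\kappa>0$ it follows that $|Q|\ge c'\kappa$ on the torus $|s_j|=e^{-2\kappa}$. The maximum principle for $1/Q$ extends this bound to the enclosed polydisc.

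Up to a constant factor, $N_m$ with $m=\tanh\kappa$ replaces $Q(s)$ by $Q(e^{-2\kappa}s)$. The perturbation $BV$ changes $Q$ by at most $\max|V|\sum|B|$ on the unit polydisc. This proves (b).

Summing over a leg sets its variable $s$ to zero. For real values of the other $\theta_j$, the vector left on that leg is a phase times a nonzero $(x,iy)$, and its components have nonzero sum. The resulting polynomial is therefore bounded away from zero on the unit torus. It has no zeros in the open polydisc, so the same bound holds there. This proves (c). Q.E.D.

A *block* is a rectangle of vertices. We join its vertices along a spanning tree and regard all other half-edges as its legs. If $|\Delta|<1$, the resulting tensor is strict by Lemma 1.

The legs determine the tree edges through the odd rule, as one sees by removing leaves successively. Any function of the vertex states in a block is thus a function of its legs, and Lemma 2 applies to it. We regard such functions as defined even when the two halves of an edge disagree.

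## 3. The mirror-symmetric model

A Gibbs state is *periodic* if it is invariant under a finite-index subgroup of the translations.

**Theorem 1.** *Suppose $u_1u_2=u_3u_4$ and $|\Delta|<1$. Then, for arbitrary electric fields, the odd 8-vertex model has exactly one periodic Gibbs state. This state is translation invariant, and at every such point $f$ is differentiable as a function of all eight weights.*

We first show that there is no long-range order along a mirror line, even when the weights far away are modified. We then show that coexistence would allow us to create such order.

Take the mirror to be the line $y=\frac12$. On an even torus the reflection fixes two rows of vertical edges. A *mirror measure* is a torus measure obtained by multiplying the weight by positive functions on disjoint blocks, subject to three conditions:

- each modified block is stable;
- no modified block crosses either fixed row;
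- the modification is invariant under the reflection.

A state is *admissible* if it is a limit of mirror measures in which $L\to\infty$ and the modified blocks recede to infinity. Horizontal translates of admissible states are admissible.

Fix $\ell$ and consider the squares

$$\Lambda_k=\{(x,y):(k-1)\ell<x\le k\ell,\ -\ell<y\le0\}.$$

Let $O$ be a real function of the vertex states in $\Lambda_1$, and let $O_k$ be its translate to $\Lambda_k$. Let $\sigma_n$ be the supremum, over admissible states, of the standard deviation of $(O_1+\dots+O_n)/n$.

**Lemma 3.** *For every $\ell$ and $O$, we have $\sigma_n\to0$.*

*Proof.* We may assume $0\le O\le1$. The sequence $n\sigma_n$ is subadditive, so $\sigma_n$ has a limit $\sigma$. Suppose $\sigma>0$. Let $c_r$ be the constant of Lemma 2 for a block of $r$ consecutive squares, and fix

$$m>\frac{\pi}{2c_1\sigma}.\tag{6}$$

*Step 1: locking of the averages.* Let $n\to\infty$ through powers of 2. Let $r=r(n)$ be a power of 2 tending to infinity so slowly that $r/(nc_r)\to0$.

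For each $n$, choose an admissible state that nearly attains $\sigma_{2n}$ on $\Lambda_{-n+1},\dots,\Lambda_n$. Approximate it by a mirror measure $\langle\cdot\rangle$ with no modified block meeting these squares. Write $\|F\|=\langle F^2\rangle^{1/2}$. Subtract from each $O_k$ its mean, so that $|O_k|\le1$.

Let $S$ be the average of $O_k$ over $1\le k\le n$, and $S'$ the average over $-n<k\le0$. Divide the latter range into $n/r$ groups of $r$ consecutive squares, with averages $Y_j$. With sufficiently close approximations,

$$\tfrac12\|S+S'\|\ge\sigma-o(1),\qquad \|S\|,\ \|S'\|,\ \max_j\|Y_j\|\le\sigma+o(1).$$

The parallelogram law gives $\|S-S'\|\to0$ and $\|S\|,\|S'\|\to\sigma$. Moreover,

$$\frac rn\sum_j\|Y_j-S'\|^2=\frac rn\sum_j\|Y_j\|^2-\|S'\|^2\to0.$$

Consequently

$$E=\frac rn\sum_j|Y_j-S|\qquad\text{satisfies}\qquad\|E\|\to0.\tag{7}$$

*Step 2: defects preserve the locking.* Treat $\Lambda_1,\dots,\Lambda_n$ as separate blocks, each with $q$ legs. For a set $A$ of these legs, consider the assignments of vertex states that match on every edge after the legs in $A$ are reversed. Let $\langle F\rangle_A$ be the weighted sum of $F$ over these assignments, divided by the defect-free partition function $Z$ of the mirror measure. We claim that

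$$\langle1\rangle_A\le C^{|A|},\qquad \langle E\rangle_A\le C^{|A|}\big(\|E\|+|A|/n\big),\tag{8}$$

where $C=(\max u_i/\min u_i)^\ell$.

For each leg in $A$, reverse that leg and then all half-edges on the vertical path from its vertex up to the mirror. Each vertex undergoes an even number of reversals and so stays odd. This is a bijection onto the assignments whose mismatched edges form a fixed set $D$ in the mirror row. It changes the weight by a factor at most $C^{|A|}$, and changes $E$ by at most $|A|/n$.

Let $H(\xi)$ be the partition function of the lower half of the torus with boundary legs in state $\xi$. Let $H_F(\xi)$ be the same sum with a function $F\ge0$ of the lower half inserted. By symmetry $Z=\sum_\xi H(\xi)^2$. The Schwarz inequality gives $H_F^2\le H\,H_{F^2}$, and then

$$\sum_\xi H_F(\xi)H(\xi^D)\le Z^{1/2}\Big(\sum_\xi H_F(\xi)^2\Big)^{1/2}\le Z\,\|F\|.\tag{9}$$

Taking $F=1$ and $F=E$ proves (8).

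*Step 3: a zero-free disc.* Let $g$ be a real Lipschitz function on $[-1,1]$, and put

$$\Phi_n(t)=\sum_A\Big(\frac mn\Big)^{|A|}\Big\langle\prod_je^{r\,g(Y_j)/n}\ \prod_{k=1}^n\Big(1+\frac{tO_k}{n}\Big)\Big\rangle_A.\tag{10}$$

Up to the factor $1/Z$, this is the value of a closed network. For large $n$, each of the $n/r$ blocks on the left is stable by Lemma 2(a), because its factor is $1+O(r/n)$. The blocks on the right have tensors $N_{m/n}[B(1+tO_k/n)]$, which are stable for $|t|<c_1m$ by Lemma 2(b). All other tensors are stable by assumption. Since $\Phi_n(0)>0$, (A′) gives

$$\Phi_n(t)\ne0\qquad\text{for }|t|<c_1m.\tag{11}$$

The radius does not depend on $g$.

*Step 4: the limit.* Define positive measures on $[-1,1]$ by

$$\int\varphi\,d\nu_n=\sum_A(m/n)^{|A|}\langle\varphi(S)\rangle_A.$$

By (8) their masses are at most $e^{Cqm}$, so a subsequence converges weakly to a measure $\nu$. The term $A=\emptyset$ shows that $\nu$ dominates a probability measure of variance $\sigma^2$. Its support therefore contains points $x_1,x_2$ with $x_2-x_1\ge2\sigma$.

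The expression inside the brackets in (10) equals $e^{g(S)+tS}+O(E+1/n)$, uniformly for bounded $t$. By (7) and (8),

$$\sum_A(m/n)^{|A|}\langle E\rangle_A\le e^{Cqm}\big(\|E\|+Cqm/n\big)\to0.$$

Hence $\Phi_n(t)\to\int e^{g(x)+tx}\,d\nu(x)$ locally uniformly. The limit is positive at $t=0$. By Hurwitz's theorem it has no zero in the disc (11), whatever $g$ is.

Now take $e^g=\varphi_1+\varphi_2+\epsilon$, where $\varphi_i\ge0$ is Lipschitz, is supported within $\epsilon$ of $x_i$, and has $\int\varphi_i\,d\nu=1$. Letting $\epsilon\to0$ and using Hurwitz's theorem again, we find that $e^{tx_1}+e^{tx_2}$ has no zero in the disc. But it vanishes at $t=i\pi/(x_2-x_1)$, which lies in the disc by (6). Thus $\sigma=0$. Q.E.D.

*Proof of Theorem 1.* We use the variational principle [11, Chs. 15, 16]: the periodic Gibbs states are the periodic measures that maximize entropy minus energy per site. It applies to our model and its periodic local perturbations because they are finite-range Ising models without hard constraints (Section 5).

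Let $\Gamma_\ell$ be the group generated by the horizontal translation through $\ell$ and the reflections in the lines $y=\frac12+j\ell$, $j\in\mathbb Z$. We claim that *any two $\Gamma_\ell$-invariant Gibbs states agree on $\Lambda_1$*.

Otherwise there are such states $\rho_\pm$ and a function $O$ on $\Lambda_1$ with $\rho_\pm(O)=\pm1$. Let $w=\max|O|$, fix $n$, and put

$$S=\frac{O_1+\dots+O_n}{n},\qquad V_t=S^2+tS,\qquad |t|\le w^2.$$

Tile a torus, of side divisible by $2n\ell$, with the images of $\Lambda_1\cup\dots\cup\Lambda_n$ under the reflections and the horizontal translations through multiples of $n\ell$. On each tile multiply the weight by the image of $e^{\epsilon V_t}$. For small $\epsilon>0$ this is a mirror measure, by Lemma 2(a).

Let $\rho$ be any limit of these measures as $L\to\infty$, with the parameter tending to $t$. Then $\rho$ maximizes the perturbed variational functional, while $\rho_\pm$ maximize the unperturbed one. Adding the two inequalities gives

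$$\rho(V_t)\ge\max_\pm\rho_\pm(V_t)\ge1+|t|.\tag{12}$$

At $t=\pm w^2$ this implies $t\rho(S)\ge1$. On every large torus the mean of $S$ therefore vanishes at some intermediate value of $t$. For limits along these values, $\rho(S)=0$, and (12) gives $\rho(S^2)\ge1$.

Now let $\epsilon\to0$, with $L\to\infty$ sufficiently fast. Remove, symmetrically, the modifications within distance $\epsilon^{-1/4}$ of the origin. This changes all probabilities by factors $1+o(1)$. In the limit we obtain an admissible state in which $S$ has variance at least 1. Thus $\sigma_n\ge1$ for every $n$, contradicting Lemma 3. The claim follows.

Let $\mu_*$ be a limit of unmodified torus measures. It is an admissible Gibbs state, invariant under translations and the reflection. Let $\mu$ be any periodic Gibbs state and $O$ any local function. After translating $O$ by a period, we may choose $\ell$ to be a multiple of the periods of $\mu$ such that $O$ is supported in $\Lambda_1$.

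The average $\bar\mu$ of $\mu$ and its mirror image is a $\Gamma_{n\ell}$-invariant Gibbs state for every $n$. By the claim, applied with $n\ell$ in place of $\ell$, the average $S=(O_1+\dots+O_n)/n$ has the same law under $\bar\mu$ and $\mu_*$. Since $\mu\le2\bar\mu$,

$$|\mu(O)-\mu_*(O)|^2\le\mu\big((S-\mu_*(O))^2\big)\le2\sigma_n^2\to0.$$

Hence $\mu=\mu_*$.

Finally, $f$ is convex in the $\ln u_i$, and its subgradients are vertex densities in periodic Gibbs states [11]. There is only one subgradient, so $f$ is differentiable. Q.E.D.

*Remark 1.* The idea of adding a quadratic term to force coexistence goes back to Israel [12]. Inequality (9) is the Schwarz inequality of reflection positivity [13].

*Remark 2 (sharpness).* In zero field the odd transfer matrix is Baxter's multiplied by the arrow-reversal operator, which commutes with it [6]. Explicitly, reverse the horizontal edges of every second row and the vertical edges immediately above those rows. The model becomes the uniform symmetric 8-vertex model with weights $a_1,\dots,a_4$. According to the exact solution [3, Ch. 10], it has two ordered states when $|\Delta|>1$. So the threshold in Theorem 1 cannot be raised. This fact is not used in any of our proofs.

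*Remark 3.* With $\ell$ a multiple of the period, the proof applies to any periodic weights that have a mirror line between two rows and satisfy $|\Delta|<1$ at each vertex. For example, rows of arbitrary weights with $|\Delta|<1$ may alternate with their mirror images.

## 4. General weights

We now drop condition (3). Along a free boundary, Lemma 2(c) gives a zero-free region without any use of defects.

**Theorem 2.** *Let $|\Delta|<1$. For each $\ell$ there is $\delta>0$ with the following property. Take any rectangle whose top boundary edges are summed freely, each other boundary edge being free or fixed. Let $O_1,\dots,O_n$ be real functions with $|O_k|\le1$ on disjoint $\ell\times\ell$ squares touching the top side. Then*

$$\Big\langle e^{t\sum_kO_k}\Big\rangle\ne0\quad\text{for }|t|\le\delta,\qquad\operatorname{Var}\sum_kO_k\le\frac{4n}{\delta}.\tag{13}$$

*In particular, no local observable has long-range order along the free side.*

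*Proof.* Each square has a freely summed leg. For small $\delta$, Lemma 2(c) shows that it stays stable when multiplied by $1+2\zeta_k(e^{tO_k}-1)$ with $|\zeta_k|<1$. The boundary vectors $(1,0)$, $(0,1)$ and $(1,1)$ are stable. The unperturbed partition function is positive because a free leg removes the global parity constraint. Applying (A′) at $\zeta_k=\frac12$ gives the first assertion.

The logarithm of the expectation is therefore analytic for $|t|\le\delta$. It vanishes at $0$ and has real part at most $n\delta$. Carathéodory's inequality bounds its second Taylor coefficient by $2n/\delta$, and this coefficient is half the variance. Q.E.D.

The analyticity found by Wu and Kunz also extends to a set of full dimension. Here a standard expansion suffices.

**Theorem 3.** *The free energy is real-analytic on an open subset of $(0,\infty)^8$ containing every point with $\Delta=0$.*

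*Proof.* By [4], the model is a staggered even model with weights $(u_1,\dots,u_8)$ on one sublattice and $(u_3,u_4,u_1,u_2,u_8,u_7,u_6,u_5)$ on the other. Writing $\omega_i$ for either set,

$$\omega_1\omega_2+\omega_3\omega_4-\omega_5\omega_6-\omega_7\omega_8=\gamma,\qquad \gamma=u_1u_2+u_3u_4-u_5u_6-u_7u_8.$$

Attach Grassmann variables $\psi_1,\dots,\psi_4$ to the legs, now in cyclic order. Let $\omega_{ij}$ be the weight with legs $i,j$ occupied. The vertex polynomial is

$$\omega_1+\sum_{i<j}\omega_{ij}\psi_i\psi_j+\omega_2\psi_1\psi_2\psi_3\psi_4=\omega_1\exp\Big(\sum_{i<j}\frac{\omega_{ij}}{\omega_1}\psi_i\psi_j+\frac{\gamma}{\omega_1^2}\psi_1\psi_2\psi_3\psi_4\Big).$$

The Grassmann representation [14] gives, on the torus, $Z=\frac12\sum_\alpha\pm Z_\alpha$, where $\alpha$ labels the four periodic or antiperiodic boundary conditions. Each $Z_\alpha$ sums the line graphs with signs, so

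$$\max_\alpha|Z_\alpha|\le Z\le2\max_\alpha|Z_\alpha|.\tag{14}$$

Furthermore,

$$Z_\alpha=\pm(u_1u_3)^{L^2/2}\,\operatorname{Pf}K_\alpha\,\langle e^{\gamma U}\rangle_\alpha.$$

Here $K_\alpha$ is periodic and of finite range, $U$ is the sum of the on-site quartic terms, and the expectation is Gaussian with covariance $K_\alpha^{-1}$.

At a free-fermion point, the determinant of the Fourier transform of $K$ is, up to a constant, the function $F(\theta,\phi)$ in the Pfaffian solution [15, 4]. Wu and Kunz proved that $F>0$ for positive weights [4, Sec. 3]. In a complex neighbourhood of such a point, $K_\alpha^{-1}$ therefore decays exponentially, uniformly in $L$. Its absolute row sums are bounded. So is its Gram constant, whose square is at most $\|K_\alpha^{-1}\|$.

Under these two bounds, the fermionic convergence theorem [16] states that $L^{-2}\ln\langle e^{\gamma U}\rangle_\alpha$ is analytic and bounded for $|\gamma|<\gamma_0$, uniformly in $L$. By exponential decay, each Taylor coefficient in $\gamma$ converges as $L\to\infty$ to an analytic function of the weights that does not depend on $\alpha$. For real weights the same holds for the Riemann sum $L^{-2}\ln|\operatorname{Pf}K_\alpha|$. Thus all four $L^{-2}\ln|Z_\alpha|$ have the same real-analytic limit, and by (14) it is $f$. Q.E.D.

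## 5. The Ising representation

Take as reference the odd line graph consisting of all vertical edges between rows $2j$ and $2j+1$, $j\in\mathbb Z$. Put Ising spins on the faces, and let an edge differ from the reference exactly when its two spins differ. In the plane this is a two-to-one map onto the odd line graphs. It identifies Gibbs states of the vertex model with spin-reversal-invariant Gibbs states of a periodic Ising model.

The Ising model has nearest-neighbour, diagonal and four-spin couplings. When all $a_i$ are equal, it is Villain's fully frustrated model [17].

**Corollary.** *Under the hypotheses of Theorem 1, the Ising model has exactly one periodic Gibbs state, and all odd spin correlations vanish in it.*

*Proof.* Write $\rho^-$ for the spin reversal of $\rho$. By Theorem 1, $\rho+\rho^-$ is the same for all periodic Gibbs states $\rho$. It suffices to show that $\rho=\rho^-$.

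If not, we may take $\rho\ne\rho^-$ ergodic under $(k\mathbb Z)^2$ for some even $k$. By uniqueness of the ergodic decomposition, $\rho$ and $\rho^-$ are then the only Gibbs states ergodic under this group.

Let $T_1$ be the horizontal unit shift. Let $T_2$ be the vertical unit shift followed by reversal of every second column of spins. Both induce translations of the line graph and commute with $(k\mathbb Z)^2$. They therefore permute the two-element set $\{\rho,\rho^-\}$, so their commutator fixes $\rho$. But $T_1T_2T_1^{-1}T_2^{-1}$ is the reversal of all spins, a contradiction. Q.E.D.

*Remark.* This last argument is of Lieb–Schultz–Mattis type [18].

## 6. Summary

For the mirror-symmetric odd 8-vertex model in arbitrary fields, we have shown that the absence of phase coexistence extends from $\Delta=0$ to the whole interval $|\Delta|<1$. For general weights in this interval we have excluded order along a free boundary. We have also extended the analyticity of the free-fermion solution to an open set of weights.

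Two questions remain open. We have not proved bulk uniqueness for all $|\Delta|<1$ without a mirror symmetry, which is needed for the defect bound (9). Nor have we proved analyticity throughout $|\Delta|<1$, since Theorem 1 gives only differentiability of $f$.
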